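\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notations}[lemma]{Notations}
\newtheorem{setup}[lemma]{Set-up}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{lemma}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fb}{{\mathfrak b}}
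\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Sym}{{\rm Sym}}

\title[Viehweg's compactification theorems]{A short proof of Viehweg's compactification theorems for smooth families and for moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Viehweg compactified the moduli schemes of canonically polarized manifolds, and of polarized minimal manifolds of Kodaira dimension zero, so that a power of $\det(f_*\omega^\nu)$ extends to a nef invertible sheaf, ample with respect to the interior and compatible with semistable families over curves. We give a short proof, which also covers his extension and positivity theorems for $f_*\omega^\nu$ itself. The extension is glued from strata, using that pluricanonical lattices are locally constant on the space of arcs. Ampleness is reduced to an inequality on curves. The moduli spaces may be non-reduced, and their quasi-projectivity is proved along the way.
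\end{abstract}
\maketitle
\tableofcontents

For a semistable family $g:S\to C$ over a curve, the sheaves $g_*\omega_{S/C}^\nu$ depend only on the generic fibre, and they commute with finite base change. Viehweg showed in \cite{V2} that for a smooth family over any reduced base these sheaves come, for all curves at once, from one locally free sheaf on a compactified covering. From this he obtained compactifications of moduli schemes. We reprove the four theorems in the introduction of \cite{V2}.

A {\em family} is a smooth projective morphism with connected fibres of dimension $n\geq1$. A locally free sheaf $\sF$ on a projective scheme $W$ is {\em ample with respect to} an open set $W_0$ if, for an ample invertible sheaf $\sH$ and some $m>0$, the global sections of $\Sym^m(\sF)\otimes\sH^{-1}$ generate this sheaf over $W_0$.

\begin{maintheorem}\label{A}
Let $f_0:X_0\to Y_0$ be a family over a reduced quasi-projective scheme, and let $I$ be a finite set of positive integers. Assume that the $\nu$-th plurigenus of the fibres is constant for each $\nu\in I$. There are a projective compactification $Y$ of $Y_0$, a finite covering $\phi:W\to Y$ with $W$ reduced and with $\sO_Y$ a direct factor of $\phi_*\sO_W$, and locally free sheaves $\sF_W^{(\nu)}$, for $\nu\in I$, such that:
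\begin{enumerate}
\item[i.] Over $W_0=\phi^{-1}(Y_0)$ the sheaf $\sF^{(\nu)}_W$ is the pullback of $f_{0*}\omega^\nu_{X_0/Y_0}$.
\item[ii.] Let $\xi:\hat Y\to W$ be a morphism from a non-singular projective variety, with $\xi^{-1}(W_0)$ dense. If $f^{(r)}:X^{(r)}\to\hat Y$ is a non-singular projective model of the $r$-th fibre power of the pullback family, then
$$f^{(r)}_*\omega^\nu_{X^{(r)}/\hat Y}=(\xi^*\sF_W^{(\nu)})^{\otimes r}.$$
\end{enumerate}
\end{maintheorem}

The assumption on the plurigenera holds on each connected component of $Y_0$. For fibres with semiample canonical sheaf, the case of \cite[Theorem 1]{V2}, see \cite[Theorem 2.40]{V1}, and in general see \cite{Si}.

\begin{maintheorem}\label{B}
Assume that $W$ and the $\sF_W^{(\nu)}$ satisfy i), and that they satisfy ii) for curves and for dominant morphisms. Then:
\begin{enumerate}
\item[iii.] All the sheaves $\sF_W^{(\nu)}$ are nef.
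\item[iv.] If some product $\bigotimes_i\det(\sF_W^{(\eta_i)})^{a_i}$, with $\eta_i\in I$ and $a_i\geq0$, is ample with respect to $W_0$, then so is every non-zero $\sF_W^{(\nu)}$ with $\nu\geq2$.
\end{enumerate}
\end{maintheorem}

On a coarse moduli space we write $\lambda_{0,\nu}^{(p)}$ for the invertible sheaf whose pullback to the base of each family $f_0$ is $\det(f_{0*}\omega^\nu_{X_0/Y_0})^p$. It exists for $p$ sufficiently divisible. The main results are the next two.

\begin{maintheorem}\label{C}
Let $M_h$ be the coarse moduli space of canonically polarized manifolds with Hilbert polynomial $h$, and let $I$ be a finite set of integers $\nu\geq2$ with $h(\nu)>0$. For some $p>0$ there are a projective compactification $\oM_h$ of $M_h$ and invertible sheaves $\lambda_\nu^{(p)}$ on it, for $\nu\in I$, such that:
\begin{enumerate}
\item $\lambda_\nu^{(p)}$ is nef, and it is ample with respect to $M_h$.
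\item $\lambda_\nu^{(p)}$ extends $\lambda_{0,\nu}^{(p)}$.
\item If $g:S\to C$ is semistable and if $\varsigma:C\to\oM_h$ is the moduli map of $g$ on a dense open subset of $C$, then $\varsigma^*\lambda_\nu^{(p)}=\det(g_*\omega^\nu_{S/C})^p$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{D}
Fix $\nu>0$, and let $M_h$ be the coarse moduli space of polarized manifolds $(F,\sL)$ with $\omega_F^\nu=\sO_F$ and with Hilbert polynomial $h$. The conclusions of Theorem~\ref{C} hold for $I=\{\nu\}$. Moreover $\lambda_\nu^{(p)}$ pulls back to $f_{0*}\omega^{p\nu}_{X_0/Y_0}$ for families over reduced schemes, and to $g_*\omega_{S/C}^{p\nu}$ in (3).
\end{maintheorem}

Restricting to $(\oM_h)_{\rm red}$ gives \cite[Theorems 5 and 6]{V2}. The extension to a compactification of the non-reduced scheme was left open there.

The length of the original proof is caused by the singularities of $Y_0$ and $M_h$. To descend from a desingularization it uses Gabber's Extension Theorem \cite[Theorem 5.1]{V1} and an embedded semistable reduction. Since ``ample with respect to $W_0$'' is not preserved by blowing up $W_0$, the construction is then repeated for direct images twisted by multiplier ideals, which first have to be flattened. Finally the ampleness criterion \cite[Theorem 4.33]{V1} is adapted to the boundary. We make three changes.

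First, semistable reduction attaches a lattice of pluricanonical forms to each arc in the base, and nearby arcs have the same lattice (Lemma~\ref{continuity}). Hence an extension which is correct on a closed subset is correct close to it. It can then be corrected on the next stratum by one explicit formula, \eqref{truncate}. The resulting Proposition~\ref{gluing} is a form of Gabber's theorem, and it applies to $M_h$ itself.

Secondly, for a nef sheaf, ampleness with respect to an open set can be tested on general curves in each subvariety (Proposition~\ref{criterion}). This test is insensitive to alterations. So there are no multiplier ideals to flatten or to extend, and polarizations have to be extended only over curves. Nothing like Sections 6, 9 and 11 of \cite{V2} is needed, and Section 8 shrinks to one paragraph.

Thirdly, we get the required inequality on curves from the fact that a projective manifold is determined by finitely many general points on it (Claim~\ref{relation}). This replaces the ampleness criteria of \cite{Ko1} and \cite{V1}.

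Apart from standard foundations, we use semistable and weak semistable reduction, the vanishing theorems of Kodaira and Koll\'ar, and the existence of $M_h$ as an algebraic space. These also underlie \cite{V2}. We use no result of \cite{V2}, no positivity theorem for direct images, and not the quasi-projectivity of $M_h$.

Other approaches have appeared since \cite{V2}. In the canonically polarized case one can take the closure of $M_h$ in the moduli space of stable varieties \cite{Ko3} and use \cite{Fu2} and \cite{KP}. This rests on the minimal model program and on boundedness of stable varieties. For Calabi--Yau manifolds, \cite{BFMT} constructs a normal compactification on which the Hodge bundle is ample, by Hodge theory and o-minimal GAGA; see also \cite{HLS}. Those theories say more about the boundary than Theorems~\ref{C} and~\ref{D} do, and we do not recover that information. The recent article \cite{Ji} on klt good minimal models follows Viehweg's route through Gabber's theorem.

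Several of our tools are known. For projective schemes Proposition~\ref{criterion} follows from Birkar's generalization \cite{Bi} of Nakamaye's theorem \cite{Na}. Criteria of this kind for algebraic spaces are applied to moduli in \cite[Theorem 6.1]{LWX} and \cite[Section 5]{BBT}, and bigness is tested on curves in \cite{CP}. Section~\ref{pos1} uses the method of Popa and Schnell \cite{PS}, Viehweg's fibre product trick as in \cite{Fu1}, and the estimate of \cite{EV}. Lemma~\ref{generic} and the saturation of polarizations follow \cite{V2}, and the use of the Hilbert scheme in Lemma~\ref{continuity} is suggested by its Section 7. The lattices are a version of the non-archimedean norms of \cite{Te}. The invariants of point sets in Section~\ref{pos2} are classical \cite{DO}, and moduli of pointed fibres occur in \cite{Ab}.

\begin{conventions}
We work over $\C$; the proofs apply to any algebraically closed field of characteristic zero. A {\em space} is a separated algebraic space of finite type. A {\em compactification} is a proper space containing it as a dense open subspace. One always exists \cite{CLO}. A morphism $g:S\to C$ to a non-singular curve is {\em semistable} if it is projective, $S$ is non-singular, and the fibres are connected reduced normal crossing divisors. Its fibre powers $S^N$ are normal and Gorenstein. We write $\sM^{\boxtimes N}=\bigotimes_i{\rm pr}_i^*\sM$, and we often omit pullbacks of divisors. The slope $\deg/{\rm rank}$ on a curve is denoted by $\mu$. We need two standard facts.
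\begin{enumerate}
\item[(F1)] Let $V'\to V$ be a morphism of spaces and $U\subset V$ open. A coherent sheaf on $V'$ which is flat over $U$ has a flat strict transform after a blowing up of $V$ with centre outside $U$. In particular a locally free sheaf on $U$ has a locally free extension to such a blowing up, and a proper morphism which is an isomorphism over $U$ is dominated by one \cite[I, 5.2 and 5.7]{RG}.
\item[(F2)] Let $\pi:T\to V$ be proper, $\sF$ locally free on $T$, and $\sG$ coherent on $V$. Let $D$ be an effective Cartier divisor whose support contains $\pi^{-1}(V\setminus U)$, and let $\alpha:\pi_*\sF|_U\to\sG|_U$ be a homomorphism. For $k\gg0$ the restriction of $\alpha$ to $\pi_*\sF(-kD)|_U$ extends to $V$. Indeed, if $\fc$ is the ideal of $V\setminus U$, then $\alpha$ extends to some $\fc^a\pi_*\sF$, and this sheaf contains $\pi_*(\fc^b\sF)$ for $b\gg0$ \cite[3.3.2]{EGA}.
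\end{enumerate}
\end{conventions}

\section{Nef sheaves and ampleness with respect to an open set}

\begin{proposition}\label{criterion}
Let $\sL$ be a nef invertible sheaf on a proper space $W$, and let $W_0\subset W$ be open. Assume that for each integral closed $V\subset W$ meeting $W_0$ there are an alteration $T\to V$ with $T$ projective, a dense open $T_0\subset T$ and an ample $\Q$-divisor $A$ on $T$ with
\begin{equation}\label{test}
\sL\cdot C\geq A\cdot C\quad\mbox{for all integral curves $C\subset T$ meeting $T_0$.}
\end{equation}
Then for every coherent sheaf $\sF$ on $W$ there is an $m>0$ such that $\sF\otimes\sL^m$ is globally generated over $W_0$. Moreover $W_0$ is a quasi-projective scheme.
\end{proposition}

\begin{proof}
Let $d=\dim V>0$. Apply \eqref{test} to general complete intersections of ample divisors, and let their classes tend to $\sL$ or to $A$. This gives $\sL^{i+1}\cdot A^{d-i-1}\geq\sL^i\cdot A^{d-i}$ for $0\leq i<d$, hence $\sL^d\geq A^d>0$. So $\sL$ is big on each projective desingularization of $V$.

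Call a coherent sheaf $\sG$ {\em good} if $H^1(W,\sG\otimes\sL^m)=0$ for all $m\gg0$.

\begin{claim}\label{good}
Every coherent $\sF$ has a good subsheaf which equals $\sF$ over $W_0$.
\end{claim}

An extension of good sheaves is good. Dividing by a maximal good subsheaf, it is therefore enough to find a non-zero good subsheaf whenever $\sF|_{W_0}\neq0$.

Let $V$ be a reduced irreducible component of the support of $\sF$ which meets $W_0$. The subsheaf $\sF_1\subset\sF$ killed by the ideal of $V$ has positive rank on $V$. Let $\pi:T\to V$ be birational, with $T$ non-singular and projective. Over some dense open $U\subset V$ there is an injection $\pi_*\omega_T\to\sF_1$. By Kodaira's lemma there are $a>0$ and an effective divisor $D$, containing $\pi^{-1}(V\setminus U)$, with $\pi^*\sL^a(-D)$ ample. By (F2) we get a map $\sG=\pi_*\omega_T(-kD)\to\sF_1$ for some $k>0$. It is injective, since $\sG$ is torsion free on $V$. For $m\geq ka$ the Leray spectral sequence and Kodaira vanishing give
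$$H^1(V,\sG\otimes\sL^m)\subset H^1(T,\omega_T(-kD)\otimes\pi^*\sL^m)=0.$$
This proves the claim.

Now let $\sF\to\sQ$ be a quotient with finite support in $W_0$. Apply the claim to its kernel, and call the resulting subsheaf $\sG$. Then $\sF/\sG$ is the direct sum of $\sQ$ and of a sheaf supported outside $W_0$. So $H^0(\sF\otimes\sL^m)\to H^0(\sQ\otimes\sL^m)$ is surjective for $m\gg0$.

Taking $\sF=\sO_W$ and using quasi-compactness, some $\sL^{m_0}$ is globally generated over $W_0$. The open subsets of $W_0$ on which $\sF\otimes\sL^{km_0}$ is globally generated increase with $k$ and cover $W_0$, so one of them is $W_0$. The same argument on the complement of the diagonal in $W_0\times W_0$ shows that some $\sL^{km_0}$ defines an injective morphism from $W_0$ to a projective space. By Zariski's Main Theorem $W_0$ is a quasi-projective scheme.
\end{proof}

\section{Positivity of direct images}\label{pos1}

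We use Koll\'ar's vanishing theorem in the following form \cite[Theorem 10.19]{Ko2}. Let $g:X\to T$ be a surjection of projective varieties with $X$ non-singular. Let $B\sim_\Q K_X+\Delta+g^*A$ be an integral divisor, where $A$ is an ample $\Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(T,g_*\sO_X(B))=0$ for $i>0$. The next lemma and its proof are a small variation of \cite{PS}.

\begin{lemma}\label{generation}
Let $g:X\to T$ be a surjection from a normal projective Gorenstein variety to a projective manifold of dimension $d$. Let $H$ be very ample on $T$, and let $\Delta\geq0$ be a $\Q$-Cartier $\Q$-divisor with $(X,\Delta)$ klt over a dense open $U\subset T$. Let $B$ be a Cartier divisor with
$$B\sim_\Q m\big(K_X+\Delta+(d+1)H\big)+P,$$
where $m\geq1$ is rational and $P$ is a nef $\Q$-divisor on $T$. Then $\sE=g_*\sO_X(B)$ is globally generated over $U$.
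\end{lemma}

\begin{proof}
Let $j\geq0$ be minimal with $\sE(jH)$ globally generated over $U$, and suppose that $j>0$. Take a log resolution $X'\to X$ of $\Delta$ and of $|B+jH|$. Write $K_{X'}+\Delta'$ for the pullback of $K_X+\Delta$. On $X'$ let $\Phi$ be the fixed part of the linear system, and let $G$ be a general member of its free part. Put $\theta=1-\frac1m$ and $\Psi=\lfloor\Delta'+\theta\Phi\rfloor$, and let $\sE'$ be the direct image of $\sO_{X'}(B-\Psi)$ on $T$.

The negative part of $\Psi$ is exceptional over $X$, so $\sE'\subset\sE$. Over $U$ one has $\Psi\leq\Phi$, and all local sections of $\sE$ vanish along $\Phi$. So $\sE'=\sE$ over $U$. From $B\sim_\Q\frac1mB+\theta(G+\Phi-jH)$ one finds
$$B-\Psi+(j-1-i)H\sim_\Q K_{X'}+\{\Delta'+\theta\Phi\}+\theta G+\Big(d-i+\frac jm\Big)H+\frac1mP.$$
Hence $H^i(T,\sE'((j-1-i)H))=0$ for $1\leq i\leq d$. By Castelnuovo--Mumford regularity $\sE'((j-1)H)$ is globally generated, contradicting the choice of $j$.
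\end{proof}

\begin{corollary}\label{slope}
Let $g:S\to C$ be semistable over a projective curve, with general fibre $F$. Let $\Delta\geq0$ be a $\Q$-Cartier $\Q$-divisor on $S^N$ with $(F^N,\Delta|_{F^N})$ klt, let $D$ be a $\Q$-divisor on $C$, and let $\sM$ be invertible on $S$. Assume one of the following:
\begin{enumerate}
\item[a.] $\sM^{\boxtimes N}\sim_\Q m(K_{S^N/C}+\Delta)+D$ for some rational $m\geq1$.
\item[b.] $\sM=\omega_{S/C}^\nu$ with $\nu\geq2$, and $\Delta\sim_\Q\theta K_{S^N/C}-D$ with $0\leq\theta\leq1$.
\end{enumerate}
Then every non-zero locally free quotient $\sQ$ of $g_*\sM$ has $\mu(\sQ)\geq\deg(D)/N$.
\end{corollary}

\begin{proof}
Case b) is case a) for $m=\nu-\theta$ and for $\Delta/m$ in place of $\Delta$. In case a) consider on $S^{Nk}=(S^N)^k$ the sum of the $k$ pullbacks of $\Delta$. A product of klt pairs is klt. So this pair is klt on the general fibre, hence over a dense open subset of $C$. Let $H$ be very ample on $C$, and let $B_k$ be a divisor on $C$ of degree $\lceil m\deg(K_C+2H)-k\deg D\rceil$. By Lemma~\ref{generation} the direct image $(g_*\sM)^{\otimes Nk}(B_k)$ of $\sM^{\boxtimes Nk}(B_k)$ is generically generated by global sections. Thus $Nk\,\mu(\sQ)+\deg B_k\geq0$. Divide by $k$ and let $k\to\infty$.
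\end{proof}

\begin{notations}\label{brackets}
Let $g:S\to C$ be a family or a semistable morphism, and let $\sL$ be invertible on $S$, with $g_*\sL$ locally free of rank $r>0$. On $S^N$ put $\sL_i={\rm pr}_i^*\sL$. The determinant of the evaluation map from $g_*\sL$ to $\sL_{i_1}\oplus\cdots\oplus\sL_{i_r}$ is the {\em bracket}
$$[i_1\cdots i_r]\in H^0\big(S^N,\sL_{i_1}\otimes\cdots\otimes\sL_{i_r}\otimes\det(g_*\sL)^{-1}\big).$$
A {\em bracket polynomial of type} $(a_1,\ldots,a_N)$ is a $\C$-linear combination of products of brackets, in each of which the index $i$ occurs $a_i$ times. It is a formal expression, and for every $(g,\sL)$ with the given $r$ it defines a section of $\bigotimes_i\sL_i^{a_i}\otimes\det(g_*\sL)^{-\sum a_i/r}$.
\end{notations}

The constants in our estimates will be independent of the curve for the following reason.
\begin{enumerate}
\item[($*$)] Let $\Gamma$ be an effective Cartier divisor on the total space of a family, containing no fibre. Then there is an $\epsilon>0$ with $(F,\epsilon\Gamma|_F)$ klt for all fibres $F$.
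\end{enumerate}
Indeed, the multiplicities of the divisors $\Gamma|_F$ are bounded, and a $\Q$-divisor on a manifold with all multiplicities less than one is klt \cite[9.5.13]{La}.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\xi:\hat Y\to W$ be a desingularization. On each component of $\hat Y$, Lemma~\ref{generation} for $X^{(r)}$ and condition ii) show that
$$(\xi^*\sF^{(\nu)}_W)^{\otimes r}\otimes\big(\omega_{\hat Y}((d+1)H)\big)^\nu$$
is globally generated for all $r$. This implies iii).

For iv) write $\sF=\sF_W^{(\nu)}$, and let $\sH$ be ample on $W$. Consider a morphism from a non-singular projective curve $C$ to $\BP(\sF)$ whose image in $W$ meets $W_0$. After a finite covering of $C$ the pullback family has a semistable model $g:S\to C$. By ii), $\sF_W^{(\eta)}$ pulls back to $g_*\omega^\eta_{S/C}$ for $\eta\in I$. If its rank $r$ is positive, the bracket $[1\cdots r]$ for $\omega^\eta_{S/C}$ has a zero divisor
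$$\Gamma\sim\eta K_{S^r/C}-\det(g_*\omega^\eta_{S/C}).$$
Apply ($*$) to the same bracket on $X_0^r$. We find a rational $0<\epsilon\leq1/\eta$, independent of $C$, with $\epsilon\Gamma$ klt on the general fibre. Corollary~\ref{slope} b) gives
$$\deg_C\sO_{\BP(\sF)}(1)\geq\frac\epsilon r\deg_C\sF_W^{(\eta)}.$$
By the assumption in iv), $\deg_C\sH$ is therefore at most a fixed multiple of $\deg_C\sO_{\BP(\sF)}(1)$. The same then holds for the degree of the ample sheaf $\sO_{\BP(\sF)}(1)\otimes\sH$. So Proposition~\ref{criterion} applies to $\sO_{\BP(\sF)}(1)$ and to the preimage of $W_0$.

We obtain a map $\bigoplus\sH\to\sO_{\BP(\sF)}(m)$ which is surjective over $W_0$. For $j\geq j_0$ the induced maps $\bigoplus\sH\otimes\Sym^j\sF\to\Sym^{j+m}\sF$ are surjective over $W_0$. Hence so is
$$\bigoplus\sH^{k-1}\otimes\Sym^{j_0}\sF\longrightarrow\Sym^{j_0+km}(\sF)\otimes\sH^{-1},$$
and the left hand side is globally generated for $k\gg0$.
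\end{proof}

\section{Semistable reduction and lattices}

Let $\K_e\subset\C((t^{1/e}))$ be the subfield of series which are algebraic over $\C(t)$. Its valuation ring $R_e$ is isomorphic to the henselization of any non-singular curve at a point. The union $\K$ of the $\K_e$ is algebraically closed, with valuation ring $R=\bigcup R_e$. An {\em arc} in a space $M$ is a point $x\in M(\K)$. Arcs lift along surjective morphisms. For a compactification $\oM$, each arc extends to $\bar x:{\rm Spec}\,R\to\oM$, and the image of the closed point is its {\em centre}.

\begin{definition}\label{lattices}
Let $\sE$ be a locally free sheaf of rank $r$ on $M$.
\begin{enumerate}
\item[a.] A {\em lattice system} $\Lambda$ assigns to each arc $x$ the $R$-span $\Lambda_x$ of some basis of $x^*\sE$.
\item[b.] Let $\sG$ be a locally free extension of $\sE$ to $\oM$. For a coherent subsheaf $\sA\subset\sG$ write $\sA[x]$ for the image of $\bar x^*\sA$ in $x^*\sE$. For an ideal $\fb$ define $\fb[x]\subset R$ in the same way. We call $\sG$ a {\em model} of $\Lambda$ if $\sG[x]=\Lambda_x$ for all arcs $x$ in $M$.
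\item[c.] If $M$ is a scheme, $\Lambda$ is {\em continuous} if, for all $e$ and all Zariski local trivializations of $\sE$, the map $x\mapsto\Lambda_x\subset\K^r$ is locally constant on $\K_e$-points for the $t$-adic topology.
\end{enumerate}
\end{definition}

Continuity is preserved by pullbacks, determinants and tensor powers. A lattice system with a model is continuous, since nearby arcs have the same centre. A pole of a rational function on a manifold is detected by a general transversal curve. Applied to transition matrices, this shows:
\begin{enumerate}
\item[($**$)] Two locally free extensions of $\sE$ to a non-singular variety coincide if they define the same lattices for the arcs in a dense open subset.
\end{enumerate}

\begin{setup}\label{reduction}
We recall the two reduction theorems.

By \cite[Chapter II]{KKMS}, a flat projective $R_e$-scheme with smooth, geometrically connected generic fibre becomes semistable if one replaces $e$ by a multiple and blows up an ideal cosupported in the special fibre.

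By \cite[Theorem 0.3]{AK}, a surjection of projective varieties with geometrically integral generic fibre becomes {\em weakly semistable} after an alteration of the base and a modification of the main component of the pullback. This means that the new morphism $Z\to T$ of projective varieties is flat and toroidal, with reduced fibres and without horizontal boundary, and that $T$ is non-singular. By \cite[Section 6]{AK}, all fibre powers $Z^r$ have rational Gorenstein, hence canonical, singularities. Moreover weak semistability is preserved by a base change $T'\to T$ if $T'$ is non-singular and the preimage of the toroidal boundary is a normal crossing divisor (loc.\ cit.; see also \cite[proof of 2.12]{Ka}).
\end{setup}

For the rest of this section $f:X\to Y$ is a family over a reduced scheme, with constant $\nu$-th plurigenus for $\nu\in I$. By Grauert's theorem $\sE^{(\nu)}=f_*\omega^\nu_{X/Y}$ is locally free and commutes with base change. For an arc $x$ in $Y$ choose a semistable model $S$ of the fibre $X_x$ over some $R_e$, and put
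$$\Lambda^{(\nu)}_x=H^0(S,\omega^\nu_{S/R_e})\otimes_{R_e}R\ \subset\ H^0(X_x,\omega^\nu_{X_x})=x^*\sE^{(\nu)}.$$
Any proper birational model over $R_e$ with canonical singularities gives the same module, and the base changes of $S$ have canonical singularities. So $\Lambda_x^{(\nu)}$ depends only on the $\K$-variety $X_x$.

\begin{lemma}\label{generic}
Let $Y$ be integral. There are a weakly semistable morphism $Z\to T$, a dense open $T_0\subset T$ which is finite and \'etale over an open subset of $Y$, and locally free sheaves $\sF_T^{(\nu)}$ on $T$, for $\nu\in I$, such that:
\begin{enumerate}
\item[a.] Over $T_0$ the morphism $Z\to T$ is smooth, with a fibrewise birational morphism to $X\times_YT_0$.
\item[b.] If $\xi:T'\to T$ is a morphism from an integral variety whose image meets $T_0$, and $Z'=Z\times_TT'$, then the direct image of $\omega^\nu_{Z'^r/T'}$ is $(\xi^*\sF_T^{(\nu)})^{\otimes r}$.
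\item[c.] $\sF_T^{(\nu)}$ is a model of the pullback of $\Lambda^{(\nu)}$ to $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply weak semistable reduction to a projective model of $f$ over an affine open subset of $Y$. By cohomology and base change there is a map $\delta:\sE^0\to\sE^1$ of locally free sheaves on $T$ whose kernel computes the direct image of $\omega_{Z/T}^\nu$ after every base change. Generically this kernel is a section of a Grassmann bundle. After a modification of $T$, chosen as in \ref{reduction}, it extends to a subbundle $\sF_T^{(\nu)}\subset\sE^0$. Choose $T_0$ outside the toroidal boundary, finite and \'etale over its image, and so small that a) holds and $\delta$ has constant rank on it.

In b), the subbundle $\xi^*\sF_T^{(\nu)}$ lies in $\ker(\xi^*\delta)$ and has the same rank, so the two are equal. This is the case $r=1$. The others follow by flat base change and the projection formula. If $T'$ is a non-singular curve, $Z'$ has canonical singularities, and one obtains c).
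\end{proof}

\begin{lemma}\label{continuity}
The lattice system $\Lambda^{(\nu)}$ is continuous.
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine, that $X\subset\BP^a\times Y$ and that $\sE^{(\nu)}$ is trivial. Let $x\in Y(\K_e)$. We are free to replace $e$ by a multiple. So we may assume that $X_x$ has a semistable model $S$, obtained from its closure in $\BP^a_{R_e}$ by blowing up an ideal cosupported in the special fibre. For $k\gg0$, generators $G_0,\ldots,G_b$ of the degree $k$ part of this ideal embed $S$ in $\BP^b_{R_e}$.

Let $H$ be an affine neighbourhood of the special fibre of $S$ in the Hilbert scheme of $\BP^b$. Take it so small that the universal family is Gorenstein over $H$, and that the direct image of the $\nu$-th power of its dualizing sheaf is computed, after every base change, by the kernel of a matrix $\delta:\sO_H^p\to\sO_H^q$.

The forms $G_i$ also embed the fibres of $f$ over a Zariski neighbourhood $Y'\subset Y_{\K_e}$ of $x$. Shrinking $Y'$, they define a morphism $\beta:Y'\to H$, and $\beta(x)\in H(R_e)$ is the point given by $S$. If $x'\in Y(\K_e)$ is close to $x$, then $\beta(x')$ lies in $H(R_e)$ and is congruent to $\beta(x)$ modulo $t^{2/e}$. The corresponding flat model $S'$ of $X_{x'}$ has the same special fibre as $S$, and the same Zariski tangent spaces along it. So $S'$ is regular, hence semistable.

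On $Y'$ we have identified $\sE^{(\nu)}$ with $\ker(\beta^*\delta)$. This gives a fibrewise injective map $\iota:\sE^{(\nu)}\to\sO_{Y'}^p$, and since $S'$ is semistable,
$$\Lambda^{(\nu)}_{x'}=\iota(x')^{-1}(R^p).$$
In a basis of $\Lambda_x^{(\nu)}$ the matrix $\iota(x)$ has entries in $R$, and one of its maximal minors is a unit. Both conditions persist for $\iota(x')$ if $x'$ is close to $x$. Then $\Lambda_{x'}^{(\nu)}=\Lambda_x^{(\nu)}$.
\end{proof}

\section{The extension theorem}

\begin{proposition}\label{gluing}
Let $\Lambda$ be a lattice system for a locally free sheaf $\sE$ on a space $M$. Assume:
\begin{enumerate}
\item[a.] There are closed subsets $\emptyset=M_0\subset\cdots\subset M_s=M$ such that the restriction of $\Lambda$ to each reduced stratum $M_i\setminus M_{i-1}$ has a model.
\item[b.] The pullback of $\Lambda$ to some scheme $Y$, finite and surjective over $M$, is continuous.
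\end{enumerate}
Then every compactification $\oM$, after blowing ups with centres in $\oM\setminus M$, carries a model of $\Lambda$.
\end{proposition}

\begin{proof}
By (F1) and by induction on $i$ we may assume that $\sE$ has a locally free extension $\sG$ to $\oM$ with $\sG[x]=\Lambda_x$ for all arcs in $Z=M_{i-1}$. We have to achieve the same on $M_i$. Put $\Sigma=M_i\setminus Z$, let $V\subset\oM$ be its reduced closure, and let $\fj$ be the ideal of $\oM\setminus M$.\\[.1cm]
{\bf Step I.} {\it There are a coherent subsheaf $\sA\subset\sG$ and an ideal $\fb\subset\sO_{\oM}$, equal to $\sG$ and to $\sO_{\oM}$ at the points of $\Sigma$, with}
\begin{equation}\label{fraction}
\sA[x]=\fb[x]\cdot\Lambda_x\quad\mbox{\it for all arcs $x$ in $M_i$.}
\end{equation}
By a) and (F1), $\Lambda|_\Sigma$ has a model $\sF$ on the blowing up $\pi:T\to V$ of an ideal $\fc$ with zero set $V\setminus\Sigma$. Write $\fc\,\sO_T=\sO_T(-D)$. For $k\gg0$ the sheaf $\pi_*\sF(-kD)$ generates $\sF(-kD)$, and by (F2) it is contained in $\sG|_V$. Take the preimages of $\pi_*\sF(-kD)$ in $\sG$ and of $\fc^k$ in $\sO_{\oM}$, and multiply both by the ideal of the closure of $Z$. Call the results $\sA$ and $\fb$. Then \eqref{fraction} holds for arcs in $\Sigma$ by construction, and for arcs in $Z$ both sides are zero.\\[.1cm]
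{\bf Step II.} {\it There is an $\ell>0$ such that each arc $x$ in $M_i$ with $\Lambda_x\neq\sG[x]$ satisfies}
\begin{equation}\label{bound}
\fj^\ell[x]\cdot\sG[x]\subset\sA[x]\quad\mbox{\it and}\quad\fj^\ell[x]\subset\fb[x].
\end{equation}
Choose a non-singular projective alteration $T'$ of $T$ whose generic points lift to $Y$. We indicate preimages in $T'$ by lower indices. Since $Y\to M$ is finite, $T'_M\to M$ lifts to $Y$, so $\Lambda$ is continuous on $T'_M$.

Consider the transition matrices between local frames of the pullbacks of $\sF$ and $\sG$. Their entries, those of their inverses, and $1$ generate a fractional ideal on $T'$. After blowing up we may assume that it is $\sO_{T'}(\Theta)$, for an effective divisor $\Theta$. For an arc $y$ in $T'_\Sigma$ one then has $\Lambda_y\neq\sG[y]$ if and only if the centre of $y$ lies on $\Theta$.

We claim that $\Theta$ does not meet the closure of $T'_Z$. Otherwise there is an arc $y\in T'_Z(\K_e)$ with centre on $\Theta$. \'Etale coordinates identify the $\K_e$-points with this centre with tuples of elements of the maximal ideal of $R_e$. As $T'_\Sigma$ is open and dense, $y$ is a limit of arcs $y'\in T'_\Sigma(\K_e)$ with the same centre. By induction $\Lambda_y=\sG[y]$. By continuity $\Lambda_{y'}=\sG[y']$ for $y'$ close to $y$, a contradiction.

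So $\Theta$ lies in the complement $\Omega$ of the closure of $T'_Z$. Each point of $\Omega$ maps to $\Sigma$ or to $\oM\setminus M$. The pullbacks of $\sG/\sA$ and of $\sO_{\oM}/\fb$ to $\Omega$ are therefore killed by some $\fj^\ell$. An arc $x$ in $M_i$ with $\Lambda_x\neq\sG[x]$ lies in $\Sigma$, and it lifts to an arc with centre in $\Theta\subset\Omega$. This gives \eqref{bound}.\\[.1cm]
{\bf Step III.} Put
\begin{equation}\label{truncate}
\sA'=\sA+\fj^\ell\sG\quad\mbox{and}\quad\fb'=\fb+\fj^\ell.
\end{equation}
Then $\sA'[x]=\fb'[x]\cdot\Lambda_x$ for all arcs in $M_i$. In fact, if $\Lambda_x=\sG[x]$ we have added the same module to both sides of \eqref{fraction}. If not, by \eqref{bound} we have changed neither side.

Now $\sA'=\sE$ and $\fb'=\sO_M$ on all of $M$. By (F1) their strict transforms $\sA''$ and $\fb''$ are locally free after a blowing up with centre in $\oM\setminus M$. The sheaf $\sA''\otimes\fb''^{-1}$ extends $\sE$, and its lattice at an arc $x$ in $M_i$ is $\fb'[x]^{-1}\sA'[x]=\Lambda_x$.
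\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose a reduced projective compactification $Y$ of $Y_0$ and a very ample sheaf $\sO_Y(1)$. Let $V\subset Y_0$ be integral and closed. Lemma~\ref{generic} gives $T$ and a finite \'etale morphism $T_0\to\Sigma$ onto an open subset of $V$. Clearing the denominators in the minimal polynomial of a primitive element, and shrinking $\Sigma$, we can write $T_0$ as the zero scheme of
$$z^d+c_1z^{d-1}+\cdots+c_d,\qquad c_i\in H^0(Y,\sO_Y(ik)),$$
in the total space of $\sO_\Sigma(k)$. The same equation defines a finite flat covering $W_\Sigma$ of all of $Y$.

By Noetherian induction $Y_0$ is stratified by finitely many such $\Sigma$. Let $W$ be the fibre product of the $W_\Sigma$ over $Y$, and let $W_0$ be the preimage of $Y_0$. The preimage of each $\Sigma$ in $W$ maps to the corresponding $T_0$. So $\Lambda^{(\nu)}$ has a model on it, namely the pullback of $\sF_T^{(\nu)}$ to the closure of the graph in $W\times T$. By Lemma~\ref{continuity} and Proposition~\ref{gluing}, after blowing up $W$ outside $W_0$, there are models $\sF_W^{(\nu)}$ of $\Lambda^{(\nu)}$ for all $\nu\in I$.

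By (F1), blowing up $Y$ outside $Y_0$ and taking the strict transform makes $\phi:W\to Y$ flat again. Being proper and generically finite, it is then finite. The trace, divided by the degree, splits $\sO_Y\to\phi_*\sO_W$. It kills nilpotent elements, because $Y$ is reduced. So we may replace $W$ by $W_{\rm red}$, and only ii) remains to be shown.

We may assume that $\hat Y$ is connected. Its generic point maps to some $\Sigma$, hence lifts to $T_0$. Choose a non-singular modification $\sigma:T'\to\hat Y$ with a morphism to $T$, such that $Z'=Z\times_TT'$ is weakly semistable over $T'$. By ($**$) the pullback of $\sF_T^{(\nu)}$ is $\sigma^*\xi^*\sF_W^{(\nu)}$. Since $Z'^r$ has canonical singularities and is birational to $X^{(r)}$ over $\hat Y$, Lemma~\ref{generic} b) gives
$$f_*^{(r)}\omega^\nu_{X^{(r)}/\hat Y}=\sigma_*\big((\sigma^*\xi^*\sF_W^{(\nu)})^{\otimes r}\otimes\omega^\nu_{T'/\hat Y}\big)=(\xi^*\sF_W^{(\nu)})^{\otimes r}.$$
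\end{proof}

\section{Point configurations and a lower bound for the degree}\label{pos2}

\begin{proposition}\label{height}
Let $f:X\to T_0$ be a family over an integral variety, and let $\sL$ be $f$-ample. Assume that each polarized fibre is isomorphic to only finitely many others, and that we are in one of the following cases:
\begin{enumerate}
\item[(CP)] $\sL=\omega_{X/T_0}$, $\nu\geq2$ and $f_*\omega^\nu_{X/T_0}\neq0$.
\item[(K0)] $\omega_F^\nu=\sO_F$ for all fibres $F$.
\end{enumerate}
Let $u$ be a regular function on $T_0$. After shrinking $T_0$ there is a constant $c>0$ with the following property. If $g:S\to C$ is semistable over a projective curve, and is the pullback of $f$ over a dense open subset of $C$, then
$$\deg g_*\omega^\nu_{S/C}\geq c\cdot\deg(u)_\infty,$$
where $(u)_\infty$ is the polar divisor of $u$ on $C$.
\end{proposition}

\begin{proof}
Replace $\sL$ by a power which is fibrewise very ample and without higher cohomology. The finiteness assumption persists, since an invertible sheaf on a projective manifold has only finitely many roots of a given order. Let $r$ be the rank of $f_*\sL$.

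\begin{claim}\label{relation}
For some $N,a>0$ there are bracket polynomials $P_0,\ldots,P_q$ of type $(a,\ldots,a)$ such that on $X^N$ one has $P_0\neq0$ and
\begin{equation}\label{integral}
P_0u^q+P_1u^{q-1}+\cdots+P_q=0.
\end{equation}
\end{claim}

Choose $k\gg0$ such that all fibres $F\subset\BP(H^0(F,\sL))$ are cut out by forms of degree $k$. For $N\gg0$ the following conditions on $(x_1,\ldots,x_N)\in F^N$ hold on a dense open subset of the integral variety $X^N$: the first $r+1$ points are a projective frame, and every form of degree $k$ vanishing at all the $x_i$ vanishes on $F$. On this set the coordinates of the $x_i$ with respect to the frame determine $F\subset\BP^{r-1}$. So they determine the value of $u$ up to finitely many choices, and $u$ is algebraic over the field generated by the affine coordinates of the $x_i$.

By Cramer's rule each of these coordinates is a quotient of two products of brackets of the same type. Clearing denominators we get \eqref{integral}, with $P_0\neq0$ and with all $P_i$ of one type. Now multiply the equation by the images of $P_0$ under all non-trivial permutations of the indices. These are non-zero on $X^N$, and the type becomes $(a,\ldots,a)$. This proves the claim.

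Shrink $T_0$ so that $P_0$ vanishes identically on no fibre $F^N$. By ($*$) there is a rational $\epsilon>0$ with $\epsilon\cdot{\rm div}(P_0)$ klt on all fibres.

Given $g:S\to C$, let $\sL_S$ be any invertible extension of $\sL$ to $S$. The $P_i$ define regular sections of $(\sL_S^a)^{\boxtimes N}\otimes\det(g_*\sL_S)^{-aN/r}$, and \eqref{integral} holds on $S^N$. Multiplied by $P_0^{q-1}$ it becomes a monic equation for $P_0u$. Since $S^N$ is normal, $P_0u$ is regular. In other words, $\Gamma={\rm div}(P_0)-(u)_\infty$ is effective. It satisfies
\begin{equation}\label{divisor}
\Gamma\sim(\sL_S^a)^{\boxtimes N}-D,\qquad\deg D=aN\mu(g_*\sL_S)+\deg(u)_\infty,
\end{equation}
for a divisor $D$ on $C$, and $\epsilon\Gamma$ is klt on the general fibre.\\[.1cm]
{\bf Case CP.} Here $\sL=\omega^\eta_{X/T_0}$ for some $\eta>0$, and we take $\sL_S=\omega_{S/C}^\eta$. Corollary~\ref{slope} a), with trivial boundary and trivial twist, shows that $\mu(g_*\sL_S)\geq0$. We may assume that $\epsilon a\eta\leq1$. Then Corollary~\ref{slope} b) for $\Delta=\epsilon\Gamma$ gives
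$$\mu(g_*\omega^\nu_{S/C})\geq\frac\epsilon N\deg D\geq\frac\epsilon N\deg(u)_\infty.$$
{\bf Case K0.} The sheaf $\lambda=g_*\omega^\nu_{S/C}$ is invertible, and
\begin{equation}\label{vertical}
\omega_{S/C}^\nu=g^*\lambda\otimes\sO_S(\Pi)
\end{equation}
for an effective divisor $\Pi$ contained in fibres. As the fibres are reduced and $g_*\sO_S(\Pi)=\sO_C$, its support contains no whole fibre.

The increasing sequence of sheaves $g_*\sL_S(j\Pi)$ is stationary. Indeed, \'etale locally near a point of $g(\Pi)$ there are sections $\sigma_1,\ldots,\sigma_r$ of $g$ which avoid $\Pi$ and along which $[1\cdots r]$ is not identically zero. Evaluation embeds all the $g_*\sL_S(j\Pi)$ compatibly in the coherent sheaf $\bigoplus\sigma_i^*\sL_S$. So we can choose $\sL_S$ with $g_*\sL_S(j\Pi)=g_*\sL_S$ for all $j\geq0$.

Fix a multiple $m$ of $\nu$ with $am\epsilon\geq1$, and put $\sM=\omega^m_{S/C}\otimes\sL_S$. Then $g_*\sM=\lambda^{m/\nu}\otimes g_*\sL_S$, and by \eqref{divisor}
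$$\sM^{\boxtimes N}\sim_\Q m\Big(K_{S^N/C}+\frac1{am}\Gamma\Big)+\frac1aD.$$
Corollary~\ref{slope} a) gives
$$\frac m\nu\deg\lambda+\mu(g_*\sL_S)\geq\frac{\deg D}{aN}=\mu(g_*\sL_S)+\frac{\deg(u)_\infty}{aN}.$$
So $c=\nu/(amN)$ will do.
\end{proof}

\section{The proof of Theorems~\ref{C} and~\ref{D}}

Write $M=M_h$. In both cases the moduli problem is bounded and separated, with finite automorphism groups. We use the following standard consequences, none of which involves positivity of direct images; see \cite[Section 2]{Ko1} and \cite[Chapter 9]{V1}.
\begin{enumerate}
\item[(M1)] $M$ is a separated algebraic space of finite type. Its points with values in an algebraically closed field are the isomorphism classes of polarized manifolds of the given kind over this field.
\item[(M2)] There is a finite surjection $Y\to M$ from a reduced scheme, induced by a polarized family over $Y$.
\item[(M3)] For some $p>0$ the sheaves $\det(f_*\omega^\nu)^p$ descend, functorially in the family, to an invertible sheaf $\lambda_{0,\nu}^{(p)}$ on $M$.
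\end{enumerate}
Start with any compactification $\oM$ of $M$.\\[.1cm]
{\bf Step I. The extension.} By (M1) and (M3) the lattices $\det(\Lambda_x^{(\nu)})^p$ form a lattice system for $\lambda_{0,\nu}^{(p)}$. Its pullback to $Y$ is continuous by Lemma~\ref{continuity}.

Let $V\subset M$ be integral and closed. Apply Lemma~\ref{generic} to a component of its preimage in $Y$ which dominates $V$. Shrinking $T_0$, it is finite and \'etale, of degree $d$ say, over an affine open $\Sigma\subset V$. By (F1), after modifying $T$ outside $T_0$, this map extends to a finite flat morphism from $T$ to a compactification of $\Sigma$. The norm of $\det(\sF_T^{(\nu)})^p$ under this morphism extends $\lambda_{0,\nu}^{(pd)}|_\Sigma$. Its lattice at an arc $x$ is the tensor product of the lattices at the $d$ lifts of $x$, and this is $\det(\Lambda_x^{(\nu)})^{pd}$.

By Noetherian induction $M$ is stratified by finitely many such $\Sigma$. Replacing $p$ by a multiple, Proposition~\ref{gluing} applies for all $\nu\in I$. After blowing up $\oM$ outside $M$ we obtain models $\lambda_\nu^{(p)}$ of $\det(\Lambda^{(\nu)})^p$. They satisfy (2) by construction, and (3) by ($**$).

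In Theorem~\ref{D} one has $f_0^*f_{0*}\omega^\nu_{X_0/Y_0}=\omega_{X_0/Y_0}^\nu$. In \eqref{vertical} one has $g_*\sO_S(p\Pi)=\sO_C$, because the support of $\Pi$ contains no fibre. This gives the two additional formulas.\\[.1cm]
{\bf Step II. Nefness.} Let $V$ be an irreducible component of $\oM$, and let $Y_0\subset Y$ be an integral affine open subset dominating it. Theorems~\ref{A} and~\ref{B} give a nef model $\sF_W^{(\nu)}$ on a compactified covering $W$ of $Y_0$. Choose a non-singular projective alteration of $V$ which maps to $W$, compatibly with $Y_0\to V$. By ($**$) the pullbacks of $\lambda_\nu^{(p)}$ and of $\det(\sF_W^{(\nu)})^p$ to it coincide. So $\lambda_\nu^{(p)}$ is nef.\\[.1cm]
{\bf Step III. The inequality on curves.} Let $V\subset\oM$ be integral and closed, meeting $M$. Choose an alteration $T\to V$ with $T$ projective, and a dense open $T_0\subset T$ which is quasi-finite over $M$ and lifts to $Y$. Let $A$ be very ample on $T$, let $z_0,\ldots,z_k$ be a basis of its sections, and shrink $T_0$ so that the functions $u_i=z_i/z_0$ are regular on it. Apply Proposition~\ref{height} to each $u_i$, shrinking $T_0$ again.

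A curve in $T$ which meets $T_0$ has a non-singular finite covering $C$ over which the family has a semistable model $g:S\to C$. For a constant $c'>0$ independent of the curve we get
$$\deg_CA\leq\sum_i\deg(u_i)_\infty\leq c'\deg g_*\omega^\nu_{S/C}=\frac{c'}p\deg_C\lambda_\nu^{(p)},$$
where the equality is (3). So $\lambda_\nu^{(p)}$ and $M\subset\oM$ satisfy the assumptions of Proposition~\ref{criterion}.\\[.1cm]
{\bf Step IV. Projectivity.} By Proposition~\ref{criterion}, $M$ is a quasi-projective scheme. We can therefore repeat Steps I--III, starting from a projective compactification. It remains projective under the blowing ups in Step I. Proposition~\ref{criterion}, applied to the inverse of an ample sheaf, now says that $\lambda_\nu^{(p)}$ is ample with respect to $M$. This proves (1), and with it both theorems.\qed

\end{document}
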